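# Average Effects in Short Panels with Heterogeneous Coefficients and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear panel data models in which all coefficients are unit-specific and the regressors respond to past outcomes. Chamberlain showed that the average coefficient need not be point identified in such models. We determine the size of its sharp identified set. Under boundedness and nondegeneracy conditions, and without stationarity, the width of this set decreases exponentially in the number of periods $T$, and no faster. The result covers continuous regressors and lagged outcomes. When the $p$ regressors are i.i.d. over time and independent of the coefficients, we characterize the base of the exponential and show that it lies between $1-1/p$ and $(1-1/p)^{1/2}$. With $n$ units, a number of periods of order $\log n$ is therefore necessary and sufficient for root-$n$ estimation.

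## 1 Introduction

This paper determines how much a short panel reveals about average effects when effects differ across units and the regressors react to past outcomes. The two features often come together. Firms with different technologies adjust their inputs after a productivity shock, and physicians adjust a dose after seeing a patient's response.

The model is
$$
Y_t=X_t'B+U_t,\qquad E(U_t\mid X^t,B)=0,\qquad t=1,\dots,T, \tag{1}
$$
where $X^t=(X_1,\dots,X_t)$ and $B\in\mathbb R^p$, $p\ge2$, is a vector of unobserved, unit-specific coefficients. Nothing restricts how $X_{t+1}$ depends on $B$ or on past outcomes. The parameter of interest is $\mu_0=E[B]$.

In a paper circulated in 1993, Chamberlain (2022) showed that $\mu_0$ may fail to be point identified. Lee (2025) showed that it can nevertheless be bounded. To our knowledge, it has remained open how large the sharp identified set is when the regressors are continuous. A natural guess is that its width is of order $1/T$, like the bias of unit-by-unit least squares. We show that it is of order $e^{-\Theta(T)}$.

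We first enclose the identified set between two convex sets that do not involve the outcomes. Their support functions measure how well a fixed vector can be approximated by $\sum_t w_tX_t$ when each weight $w_t$ is chosen before future regressors are seen. If the regressors are independent of $B$, the two sets coincide up to a dilation of order $T^2$.

We then bound these approximation errors from above and from below. For serially independent regressors, the bounds on the rate depend only on $p$. With an intercept and one continuous covariate, each additional period multiplies the diameter of the set, asymptotically, by a factor between $0.5$ and $0.71$. Models with a lagged outcome require a different construction, which also yields an exponential lower bound.

Finally, the upper bound comes with an estimator that requires one backward pass through each unit's history and no tuning parameter. It is root-$n$ consistent and asymptotically normal once $T$ exceeds a multiple of $\log n$. No estimator is uniformly root-$n$ consistent when $T$ is a small multiple of $\log n$.

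We do not obtain a closed form for the identified set itself. Outside the serially independent case, our upper and lower exponential bounds may have different bases.

#### Related literatures

Under strict exogeneity, $\mu_0$ is identified from unit-level regressions, subject to rank and moment conditions (Chamberlain, 1992; Arellano and Bonhomme, 2012; Graham and Powell, 2012).

With feedback, the closest paper is Lee (2025). He establishes the failure of point identification in the autoregressive model, derives closed-form outer bounds, and represents the sharp bounds as the value of an infinite-dimensional program. We determine the order of magnitude of the sharp bounds. Bonhomme (2025) characterizes which weighted averages of the coefficients are point identified, in terms of weights that depend on current and past regressors. Our Corollary 1 is a counterpart of that result. Pesaran and Yang (2024) restore point identification in autoregressions through stationarity-type restrictions.

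For discrete regressors, Chernozhukov et al. (2013) obtain exponentially shrinking bounds in nonseparable models. The width of their nonparametric bounds depends on the probability that a given regressor value is never observed, which equals one for a continuous regressor.

A second literature lets $T$ grow with $n$. The mean group estimator of Pesaran and Smith (1995) has a bias of order $1/T$. Under stationarity, a finite number of bias terms can be removed (Fernández-Val and Lee, 2013; Dhaene and Jochmans, 2015). The resulting inference requires $T$ to grow like a power of $n$.

Several of our tools are borrowed. The weights behind our upper bound come from the algorithm of Kaczmarz (1937), and the contraction argument is that of Strohmer and Vershynin (2009). Deshpande et al. (2018) use a regularized version of these weights to debias least squares in a single adaptively collected sample. The distribution-free bounds on the rate use the normalization of Tyler (1987). The first step of our inner approximation is an explicit martingale coupling in the sense of Strassen (1965). D'Haultfoeuille, Gaillac and Maurel (2022) use such couplings to construct observationally equivalent regression slopes from unlinked samples.

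#### Organization of the paper

Section 2 contains the identification results, Section 3 treats estimation and inference, and Section 4 concludes. All proofs are in the Appendix.

## 2 Identification

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\mathcal S$ for the unit sphere of $\mathbb R^p$, $V(\cdot)$ for a variance matrix and $\succeq$ for the positive semidefinite order. Let $X$ be the $T\times p$ matrix with rows $X_t'$, and let $Y$ and $U$ stack the outcomes and the errors. The projection on the line spanned by $X_t$ is $\Pi_t=X_tX_t'/\|X_t\|^2$. Conditioning on $X^0$ is void. When $T$ varies, we consider the first $T$ periods of a fixed process, and the constants in the assumptions do not depend on $T$.

### 2.1 Inner and outer approximations of the identified set

#### 2.1.1 Set-up and outer bounds

Let $M\in(0,\infty]$ be a known bound on $\|B\|$. The case $M=\infty$ means that no bound is imposed.

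**Assumption 1.** *Model (1) holds, $\|B\|\le M$ and $E\|B\|<\infty$. For all $t$, $\|X_t\|\ge1$, $E\|X_t\|<\infty$ and $E[Y_t^2]<\infty$.*

The condition $\|X_t\|\ge1$ is automatic if the model has an intercept. The sharp identified set of $\mu_0$ is
$$
\mathcal M_T=\Big\{E[\widetilde B]:\ (\widetilde X,\widetilde Y)\overset d=(X,Y),\ \|\widetilde B\|\le M,\ E\|\widetilde B\|<\infty,\ E(\widetilde Y_t\mid\widetilde X^t,\widetilde B)=\widetilde X_t'\widetilde B\ \ \forall t\Big\}.
$$
We call the distribution of such a triple $(\widetilde X,\widetilde Y,\widetilde B)$ an *admissible structure*. Mixtures of admissible structures are admissible, so $\mathcal M_T$ is convex. Its width in the direction $q\in\mathcal S$ is
$$
\omega_T(q)=\sup_{\mu\in\mathcal M_T}q'\mu-\inf_{\mu\in\mathcal M_T}q'\mu .
$$

By *sequential weights* we mean bounded functions $w_t=w_t(X^t)$, $t=1,\dots,T$. Their *residual* is $r=q-\sum_tw_tX_t$.

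**Proposition 1.** *Suppose that Assumption 1 holds. For all $\mu\in\mathcal M_T$, $q\in\mathcal S$ and sequential weights with residual $r$,*
$$
\Big|q'\mu-E\Big[\sum_tw_tY_t\Big]\Big|\le\min\Big\{M\,E\|r\|,\ \Big(E[r'(X'X)^{-1}r]\ E\|Y\|^2\Big)^{1/2}\Big\}. \tag{2}
$$
*The first term of the minimum is omitted if $M=\infty$, and the second if $X'X$ is singular with positive probability.*

The center and the radius of these bounds are functions of the observed distribution. The second radius requires no prior bound on $B$. It holds because $X_t'B$ is a conditional mean of $Y_t$, and is therefore dominated by $Y_t$ in the convex order.

#### 2.1.2 A matching inner approximation

Model (1) supplies many more moment conditions than Proposition 1 uses, since any function of $(X^t,B)$ is a valid instrument. We now bound what these conditions can add. Define
$$
\begin{aligned}
\mathcal K_T&=\{E[\delta]:\ \delta=\delta(X),\ \|\delta\|\le1,\ E(X_t'\delta\mid X^t)=0\ \ \forall t\},\\
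\mathcal K_T^B&=\{E[\delta]:\ \delta=\delta(X,B),\ \|\delta\|\le1,\ E(X_t'\delta\mid X^t,B)=0\ \ \forall t\}.
\end{aligned}
$$
Both sets are convex and symmetric. By Lemma 1 in the Appendix, their support functions are
$$
D_T(q)=\inf_{w_t=w_t(X^t)}E\Big\|q-\sum_tw_tX_t\Big\|,\qquad D_T^B(q)=\inf_{w_t=w_t(X^t,B)}E\Big\|q-\sum_tw_tX_t\Big\|,
$$
where both infima are over bounded weights.

**Assumption 2.** *There are $C,\sigma,\eta>0$ such that $\|X_t\|\le C$ and $|U_t|\le C$ for all $t$, $\|B\|\le M-\eta$, and $V(U\mid X,B)\succeq\sigma^2I_T$.*

The last condition allows feedback, as long as future regressors do not reveal past shocks exactly. It excludes lagged outcomes, which we treat in Section 2.3.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. There is $c>0$, depending only on $(p,C,\sigma,\eta)$, such that*
$$
\mu_0+cT^{-2}\,\mathcal K_T^B\ \subset\ \mathcal M_T\ \subset\ \mu_0+2M\,\mathcal K_T, \tag{3}
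$$
*where the second inclusion requires $M<\infty$. If the distribution of $(X,B)$ satisfies $P_{X,B}\ge\gamma\,P_X\otimes\pi$ for some $\gamma>0$ and some probability measure $\pi$, then $\gamma\mathcal K_T\subset\mathcal K_T^B\subset\mathcal K_T$. In particular, $\mathcal K_T^B=\mathcal K_T$ if $X$ and $B$ are independent.*

The first inclusion is the main part, and we outline its proof. We replace $B$ by $B+\varepsilon\xi$, where $\xi$ is a vector of random signs, and choose the distribution of $\xi$ given $(X,Y,B)$. Whatever this choice, the distribution of the data is unchanged.

We first correlate $\xi$ with the errors, so that their conditional mean moves by $\varepsilon X\xi$. This reinterprets part of the noise as coefficient heterogeneity, but leaves the average coefficient unchanged. We then tilt $\xi$ in the direction of $\delta$, which moves the average coefficient by a multiple of $E[\delta]$. The tilt also disturbs the conditional mean of the errors. We can arrange for the disturbance in period $t$ to be exactly proportional to $X_t'\delta$, which has mean zero given $(X^t,B)$. Hence (1) still holds.

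**Remark 2.1.** The first bound in (2) is sharp up to a factor of two in the worst case, whatever the distribution of $X$. Take $\delta$ as in the definition of $\mathcal K_T$, and set $B=M\delta(X)$ and $Y=XB$. Then $\widetilde B=0$ is admissible too. For the best choice of $\delta$, we get $MD_T(q)\le\omega_T(q)\le2MD_T(q)$.

#### 2.1.3 Point identification

Theorem 1 and Lemma 1 immediately give the following criterion.

**Corollary 1.** *Suppose that Assumptions 1 and 2 hold, $M<\infty$, and $P_{X,B}\ge\gamma P_X\otimes\pi$ for some $\gamma>0$ and some probability measure $\pi$. Then $q'\mu_0$ is point identified if and only if $D_T(q)=0$.*

### 2.2 The rate at which the identified set shrinks

#### 2.2.1 General feedback

We require that the direction of $X_t$ cannot be predicted too well from the past.

**Assumption 3.** *There is $\lambda>0$ such that, for all $t$:*

*(i) $E(\Pi_t\mid X^{t-1})\succeq\lambda I_p$;*

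*(ii) $E(\Pi_t\mid X^{t-1},B)\succeq\lambda I_p$.*

Part (ii) implies part (i), which involves observed variables only. Since $\Pi_t$ has trace one, $\lambda\le1/p$.

Suppose that $X_t=(1,S_t')'$, with $\|S_t\|\le C$, and that the relevant conditional variance of $S_t$ is at least $\sigma^2I$. Then the assumption holds with
$$
\lambda=\frac{1}{1+C^2}\min\Big(\frac12,\frac{\sigma^2}{1+2C^2}\Big). \tag{4}
$$
To see this, let $\bar s$ be the conditional mean of $S_t$ and let $a=(a_0,a_1')'$. The conditional second moment of $a'X_t$ is at least $(a_0+a_1'\bar s)^2+\sigma^2\|a_1\|^2$, while $\|a\|^2\le2(a_0+a_1'\bar s)^2+(1+2C^2)\|a_1\|^2$.

Our upper bound uses the weights
$$
r_0=q,\qquad w_t=\frac{X_t'r_{t-1}}{\|X_t\|^2},\qquad r_t=r_{t-1}-w_tX_t=(I_p-\Pi_t)r_{t-1}. \tag{5}
$$

**Theorem 2.** *Suppose that Assumption 1 holds, and let $q\in\mathcal S$. Then:*

1. *If Assumption 3(i) holds, then, with the same conventions as in (2),*
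$$
\omega_T(q)\le2\min\Big\{M(1-\lambda)^{T/2},\ (1-\lambda)^{T/4}\big(E\|(X'X)^{-1}\|^2\big)^{1/4}\big(E\|Y\|^2\big)^{1/2}\Big\}.
$$
2. *If Assumptions 2 and 3(ii) hold, then, with $c$ as in Theorem 1,*
$$
\omega_T(q)\ge2cT^{-2}\,[(p-1)\lambda]^T.
$$

The norm $\|(X'X)^{-1}\|$ does not increase with $T$. Exponential shrinkage therefore holds even when $M=\infty$, provided that $\sup_tE[Y_t^2]<\infty$ and that $E\|(X'X)^{-1}\|^2$ is finite for one value of $T$.

**An example.** Let $X_t=(1,Z_t)'$. Let the $U_t$ be identically distributed, bounded, centered and nondegenerate, with $U_t$ independent of $(B,X^t,U_1,\dots,U_{t-1})$. Suppose that, given $B$ and the past, $Z_{t+1}$ has a density on $[0,1]$ that takes values in $[1/\Lambda,\Lambda]$. This density may depend on $(t,X^t,Y_t,B)$ in any way. Suppose that the density of $Z_1$ given $B$ satisfies the same bounds.

The likelihood factorizes over periods. Given $(X,B)$, the errors are thus independent, with variances at least $V(U_1)/\Lambda^2$. Also, $V(Z_t\mid X^{t-1},B)\ge1/(12\Lambda)$. If $\|B\|\le M-\eta$, both parts of Theorem 2 apply.

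#### 2.2.2 Serially independent regressors

When the regressors are i.i.d. over time and independent of $B$, the two sides of (3) have the same exponential rate. This setting still allows feedback. In the example above, it arises when each $Z_{t+1}$ is drawn from a fixed kernel that depends on $U_t$ only, with an additional initial shock $U_0$.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold with $M<\infty$, and that $(X_t)_{t\ge1}$ is i.i.d. and independent of $B$. Suppose also that*
$$
P(X_1\in L)<\dim(L)/p\quad\text{for every linear subspace }L\text{ with }0<\dim(L)<p. \tag{6}
$$
*Then*
$$
\lim_{T\to\infty}\big(\operatorname{diam}\mathcal M_T\big)^{1/T}=\kappa:=\inf_{T\ge1}\ \max_{q\in\mathcal S}D_T(q)^{1/T},
$$
*and*
$$
1-\frac1p\ \le\ \kappa\ \le\ \Big(1-\frac1p\Big)^{1/2}.
$$
*If $X_1/\|X_1\|$ is uniform on $\mathcal S$, then $\kappa=E\|(I_p-\Pi_1)q\|$ for any $q\in\mathcal S$. For $p=2$, this equals $2/\pi$.*

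The constant $\kappa$ depends only on the distribution of $X_1$. It is unaffected by the distribution of the coefficients, the distribution of the errors and the strength of the feedback. With an intercept and one covariate, (6) says that each value of the covariate has probability less than $1/2$.

### 2.3 Lagged outcomes as regressors

We now let $X_t=(1,S_t')'$, where $S_t=(Y_{t-1},Z_t')'\in\mathbb R^{p-1}$ and $Z_t$ collects any other predetermined covariates. When $p=2$, this is the autoregression with heterogeneous intercept and slope. Future regressors now reveal past errors exactly, so the construction behind Theorem 1 is not available.

**Assumption 4.** *There are $C,\sigma,c_0>0$ and compact boxes $\mathcal R\subset\mathbb R^p$ and $\mathcal J\subset\mathbb R^{p-1}$, with nonempty interiors, such that:*

*(i) $\|S_t\|\le C$ and $V(S_t\mid S_1,\dots,S_{t-1})\succeq\sigma^2I$ for all $t$;*

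*(ii) the distribution of $(B,S_1,\dots,S_{T+1})$ is at least $c_0^{T+2}$ times Lebesgue measure on $\mathcal R\times\mathcal J^{T+1}$.*

Part (ii) holds if the density of $B$ and the successive conditional densities of the $S_t$ are bounded below on these boxes. The covariates $Z_{T+1}$ appear for notational convenience and need not be observed.

**Theorem 4.** *Suppose that Assumptions 1 and 4 hold. Then the upper bound in Point 1 of Theorem 2 holds with $\lambda$ given by (4). Moreover, there is $a>0$, not depending on $T$, such that $\mathcal M_T$ contains the ball with center $\mu_0$ and radius $a^T$.*

The proof adds a signed measure to the distribution of the coefficients and the data. This measure must leave the distribution of the data unchanged and satisfy every moment condition in (1). These linear equations have an explicit solution in which $B$ takes three values. The three values need not belong to the support of $B$, so we replace them by signed densities on $\mathcal R$ with the same moments up to degree $T$. Each period uses up one degree, and the construction closes after $T$ periods at an exponential cost.

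## 3 Inference

We observe $n$ independent copies $(X_{it},Y_{it})_{t\le T}$ of the data. For each unit, set $b_{i,T+1}=0$ and compute, backward in time,
$$
b_{it}=b_{i,t+1}+\frac{X_{it}\,(Y_{it}-X_{it}'b_{i,t+1})}{\|X_{it}\|^2},\qquad t=T,\dots,1. \tag{7}
$$
The estimator is $\widehat\mu=n^{-1}\sum_ib_{i1}$. Because the recursion runs backward, the weight that $b_{i1}$ puts on $Y_{it}$ depends only on regressors dated $t$ or earlier.

**Theorem 5.** *Suppose that Assumptions 1 and 3(i) hold, $M<\infty$, and $E(U_t^2\mid X^t)\le\bar\sigma^2$ for all $t$. Let $q\in\mathcal S$. Then:*

1. *For all $n$ and $T$,*
$$
\big(E[(q'\widehat\mu-q'\mu_0)^2]\big)^{1/2}\le M(1-\lambda)^{T/2}+\frac{2M+2\bar\sigma/\lambda}{\sqrt n}.
$$
2. *If $n\to\infty$ and $n(1-\lambda)^T\to0$, then $\sqrt n(\widehat\mu-\mu_0)\overset d\to\mathcal N(0,\Omega)$ for some matrix $\Omega$. The sample variance of the $b_{i1}$ is consistent for $\Omega$.*
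3. *Suppose also that the conditions of Point 2 of Theorem 2, or those of Theorem 4, hold. There is $c_1>0$ with the following property. If $T\le c_1\log n$, then for any estimator $\check\mu$ there is an admissible structure, with average coefficient $\mu$, under which*
$$
P\big(|q'\check\mu-q'\mu|\ge n^{-1/4}\big)\ge1/2 .
$$

In Point 3, the data and the coefficients are bounded. All admissible structures then satisfy the conditions of Point 1 with a common $\bar\sigma$, so the positive and negative results concern the same class of models.

Under the conditions of Theorem 3, one can take $\lambda=1/p$ after a linear transformation of the regressors, which is determined by the distribution of $X_1$. When this transformation is known, $T\ge\log n/\log[p/(p-1)]$ periods suffice for the root-$n$ rate. For $p=2$, this is $T\ge\log_2n$.

## 4 Conclusion

Feedback prevents point identification of the average coefficient at every panel length, but the resulting ambiguity is exponentially small. This holds with continuous regressors and lagged outcomes, and it requires neither stationarity nor a model for the feedback. A logarithmic number of periods is necessary and sufficient for root-$n$ estimation. Two questions remain open: the exact base of the exponential when the regressors depend on the coefficients, and the smallest asymptotic variance attainable when $T$ is of order $\log n$.

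## Appendix: Proofs

### A.1 Two lemmas

**Lemma 1.** *For all $q$, $\max_{k\in\mathcal K_T}q'k=D_T(q)$ and $\max_{k\in\mathcal K^B_T}q'k=D^B_T(q)$.*

**Proof.** Consider the space of integrable, $\mathbb R^p$-valued functions of $X$, with norm $E\|\cdot\|$. Its dual consists of the essentially bounded, $\mathbb R^p$-valued functions of $X$. The quantity $D_T(q)$ is the distance from the constant $q$ to the subspace $\{\sum_tw_t(X^t)X_t\}$.

By the Hahn–Banach theorem, this distance is the maximum of $E[q'\delta]$ over all $\delta$ that satisfy $\|\delta\|\le1$ and annihilate the subspace. The latter condition is equivalent to $E(X_t'\delta\mid X^t)=0$ for all $t$. The second claim follows in the same way, using functions of $(X,B)$. ∎

**Lemma 2.** *Let $q\in\mathcal S$.*

1. *Under Assumption 3(i), the weights (5) satisfy $|w_t|\le\|r_{t-1}\|\le1$ and $E\|r_t\|^2\le(1-\lambda)^t$. In particular, $D_T(q)\le(1-\lambda)^{T/2}$.*
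2. *Under Assumption 3(ii), $D_T^B(q)\ge[(p-1)\lambda]^T$.*

**Proof.** For Point 1, we have $\|r_t\|^2=\|r_{t-1}\|^2-r_{t-1}'\Pi_tr_{t-1}$, and $r_{t-1}$ is a function of $X^{t-1}$. Hence $\|r_t\|\le\|r_{t-1}\|$ and
$$
E(\|r_t\|^2\mid X^{t-1})\le(1-\lambda)\|r_{t-1}\|^2.
$$
The bound on $w_t$ follows from $\|X_t\|\ge1$.

For Point 2, take any bounded weights $w_t(X^t,B)$ and let $r_t=q-\sum_{s\le t}w_sX_s$. With the convention $0/0=0$,
$$
\|r_t\|\ge\|(I_p-\Pi_t)r_{t-1}\|\ge\frac{r_{t-1}'(I_p-\Pi_t)r_{t-1}}{\|r_{t-1}\|}. \tag{8}
$$
The matrix $E(\Pi_t\mid X^{t-1},B)$ has trace one and all its eigenvalues are at least $\lambda$. Its largest eigenvalue is thus at most $1-(p-1)\lambda$. Taking expectations in (8) gives $E\|r_t\|\ge(p-1)\lambda\,E\|r_{t-1}\|$, and the claim follows by induction. ∎

### A.2 Proposition 1

Take an admissible structure with average coefficient $\mu$, and drop the tildes. Since $w_t$ is a bounded function of $X^t$, we have $E[w_tY_t]=E[w_tX_t'B]$. Therefore
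$$
q'\mu-E\Big[\sum_tw_tY_t\Big]=E[r'B].
$$
The first bound follows from $\|B\|\le M$.

For the second, Jensen's inequality gives $E[(X_t'B)^2]\le E[Y_t^2]$, so that $E\|XB\|^2\le E\|Y\|^2$. Moreover, $|r'B|\le[r'(X'X)^{-1}r]^{1/2}\|XB\|$. The Cauchy–Schwarz inequality concludes. ∎

### A.3 Theorem 1

#### 1. The inner inclusion

**Step 1: construction.** Fix $\delta$ as in the definition of $\mathcal K_T^B$, and let
$$
m=E(U\mid X,B),\qquad g=V(U\mid X,B)^{-1}(U-m).
$$
Then
$$
E(g\mid X,B)=0,\qquad E(Ug'\mid X,B)=I_T. \tag{9}
$$
By Assumption 2, $\|g\|\le2C\sqrt T/\sigma^2$, $\|X\|\le C\sqrt T$ and $\|m\|\le C\sqrt T$. Thus $\|g\|\|X\|$ and $\|g\|\|m\|$ are both at most $\Gamma:=2C^2T/\sigma^2$. Since $\sigma\le C$, we have $\Gamma\ge2$. Set
$$
\varepsilon=\frac{1}{\sqrt p}\min\Big(\eta,\frac1{2\Gamma}\Big),\qquad \bar s=\frac{\varepsilon}{4\sqrt p\,\Gamma}.
$$
Then $\bar s\ge cT^{-2}$ for some $c>0$ depending only on $(p,C,\sigma,\eta)$.

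Let $\xi$ be uniform on $\{-1,1\}^p$ and independent of $(X,Y,B)$. For $|s|\le\bar s$, define
$$
L=1+\varepsilon g'X\xi+\frac s\varepsilon\Big[(\delta'\xi)\big\{1+g'(\varepsilon X\xi-m)\big\}-\varepsilon g'X\delta\Big].
$$

**Step 2: $L$ is a density that preserves the distribution of the data.** We have $|\varepsilon g'X\xi|\le1/2$ and $|\varepsilon g'X\delta|\le1/2$. The term in square brackets is therefore at most
$$
\sqrt p\,(3/2+\Gamma)+1/2\le2\sqrt p\,\Gamma
$$
in absolute value. Hence $L\ge0$.

Since $E[\xi]=0$ and $E[\xi\xi']=I_p$,
$$
E(L\mid X,Y,B)=1+\frac s\varepsilon\big[\varepsilon g'X\delta-\varepsilon g'X\delta\big]=1.
$$
Thus $d\widetilde P=L\,dP$ defines a probability measure under which $(X,Y,B)$ keeps its distribution.

**Step 3: the model holds under $\widetilde P$.** Let $\widetilde B=B+\varepsilon\xi$. It is integrable under $\widetilde P$, and $\|\widetilde B\|\le M$. The corresponding error is $\widetilde U=U-\varepsilon X\xi$. By (9),
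$$
\begin{aligned}
E\big[(1+\varepsilon g'X\xi)\,\widetilde U\mid X,B,\xi\big]&=m,\\
E\big[\{1+g'(\varepsilon X\xi-m)\}\,\widetilde U\mid X,B,\xi\big]&=0,\\
E\big[(g'X\delta)\,\widetilde U\mid X,B,\xi\big]&=X\delta .
\end{aligned}
$$
It follows that $E(L\widetilde U_t\mid X,B,\xi)=m_t-sX_t'\delta$.

Now $E(m_t\mid X^t,B)=0$ by (1), and $E(X_t'\delta\mid X^t,B)=0$ by the choice of $\delta$. Because $\xi$ is independent of $(X,B)$ under $P$, we obtain
$$
E[L\,\widetilde U_t\,f(X^t,B,\xi)]=0
$$
for every bounded measurable $f$. This includes all bounded functions of $(X^t,\widetilde B)$. The distribution of $(X,Y,\widetilde B)$ under $\widetilde P$ is therefore admissible.

**Step 4: the average coefficient.** By (9), $E(L\mid X,B,\xi)=1+(s/\varepsilon)\delta'\xi$. Hence
$$
E[L\widetilde B]=\mu_0+\varepsilon E[L\xi]=\mu_0+sE[\delta].
$$
Taking $s=cT^{-2}$ proves the inclusion.

#### 2. The outer inclusion

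Take an admissible structure with average coefficient $\mu$. Let $\tilde b(x)=E(\widetilde B\mid\widetilde X=x)$ and $b(x)=E(B\mid X=x)$. The two structures generate the same data, so
$$
E(X_t'\tilde b(X)\mid X^t)=E(Y_t\mid X^t)=E(X_t'b(X)\mid X^t).
$$
Thus $\delta=[\tilde b(X)-b(X)]/(2M)$ satisfies the constraints defining $\mathcal K_T$, and $\mu=\mu_0+2M\,E[\delta]$.

#### 3. Comparison of $\mathcal K_T$ and $\mathcal K_T^B$

If $\delta(X,B)$ satisfies the constraints of $\mathcal K_T^B$, then $E(\delta\mid X)$ satisfies those of $\mathcal K_T$ and has the same mean. Hence $\mathcal K_T^B\subset\mathcal K_T$.

Conversely, let $\varphi(X,B)\in[0,1]$ be the density of $\gamma P_X\otimes\pi$ with respect to $P_{X,B}$. Let $\delta(X)$ satisfy the constraints of $\mathcal K_T$. For any bounded $f$,
$$
E[\varphi\,X_t'\delta\,f(X^t,B)]=\gamma\int E[X_t'\delta\,f(X^t,b)]\,d\pi(b)=0 .
$$
So $\varphi\delta$ satisfies the constraints of $\mathcal K_T^B$, and its mean is $\gamma E[\delta]$. ∎

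### A.4 Theorem 2

**Point 1.** Apply Proposition 1 with the weights (5). By Lemma 2, $E\|r_T\|\le(1-\lambda)^{T/2}$. Since $\|r_T\|\le1$, we also have $E\|r_T\|^4\le(1-\lambda)^T$. By the Cauchy–Schwarz inequality,
$$
E[r_T'(X'X)^{-1}r_T]\le(1-\lambda)^{T/2}\big(E\|(X'X)^{-1}\|^2\big)^{1/2}.
$$
Substituting these bounds into (2) gives the result.

**Point 2.** By Theorem 1, Lemma 1 and the symmetry of $\mathcal K_T^B$, we have $\omega_T(q)\ge2cT^{-2}D_T^B(q)$. Point 2 of Lemma 2 concludes. ∎

### A.5 Theorem 3

**Step 1: existence of the rate.** Let $d_T=\max_{q\in\mathcal S}D_T(q)=\sup_{k\in\mathcal K_T}\|k\|$. By Theorem 1,
$$
2cT^{-2}d_T\le\operatorname{diam}\mathcal M_T\le4Md_T. \tag{10}
$$

Let $\delta$ satisfy the constraints of $\mathcal K_{s+t}$. The regressors are i.i.d., so by Fubini's theorem, for almost every value $x^s$ of $X^s$, the function $\delta(x^s,\cdot)$ satisfies the constraints of $\mathcal K_t$. Hence $\bar\delta=E(\delta\mid X^s)$ satisfies $\|\bar\delta\|\le d_t$.

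Also, $E(X_j'\bar\delta\mid X^j)=0$ for $j\le s$. It follows that $\|E[\delta]\|\le d_sd_t$, and so $d_{s+t}\le d_sd_t$. By Fekete's lemma, $d_T^{1/T}\to\inf_Td_T^{1/T}=\kappa$. The limit in the theorem then follows from (10).

**Step 2: bounds on $\kappa$.** We use the existence theorem for Tyler's scatter matrix (Tyler, 1987; see Dümbgen and Tyler, 2005, for general distributions). It states that if $P(X_1=0)=0$ and (6) holds, there is an invertible matrix $A$ such that
$$
E\Big[\frac{AX_1X_1'A'}{\|AX_1\|^2}\Big]=\frac{I_p}{p}.
$$
After rescaling $A$, we may assume that $\|AX_t\|\ge1$. The regressors $AX_t$ then satisfy both parts of Assumption 3 with $\lambda=1/p$.

Let $D_T^A$ be the analogue of $D_T$ for these regressors. Allowing the weights to depend on $B$ can only lower the infimum. Lemma 2 and homogeneity therefore give, for all $v\in\mathbb R^p$,
$$
(1-1/p)^T\|v\|\le D_T^A(v)\le(1-1/p)^{T/2}\|v\| .
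$$
Moreover, $\|A\|^{-1}D_T^A(Aq)\le D_T(q)\le\|A^{-1}\|D_T^A(Aq)$. Taking $T$-th roots yields the bounds on $\kappa$.

**Step 3: uniform directions.** In this case $\kappa_0=E\|(I_p-\Pi_1)q\|$ does not depend on $q\in\mathcal S$. The first inequality in (8) gives $E\|r_t\|\ge\kappa_0E\|r_{t-1}\|$ for all sequential weights, with equality for the weights (5). Thus $D_T(q)=\kappa_0^T$ and $\kappa=\kappa_0$. For $p=2$, $\kappa_0$ is the mean of the absolute sine of a uniform angle, which is $2/\pi$. ∎

### A.6 Theorem 4

Assumption 4(i) implies Assumption 3(i) with $\lambda$ as in (4), which gives the upper bound. We turn to the lower bound.

We write $b\in\mathcal R$ for a value of $B$ and $s\in\mathcal J$ for a value of $S_t$. The coordinates of $s$ are $s^{(1)},\dots,s^{(p-1)}$, so that $S_{t+1}^{(1)}=Y_t$. Let $e_0,\dots,e_{p-1}$ be the canonical basis of $\mathbb R^p$, with $e_0$ corresponding to the intercept. Let $\ell(b,s)=(1,s')b$ denote the regression function. The constants $C_1,C_2,\dots$ do not depend on $T$.

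**Step 1: signed densities that reproduce polynomials.** Let $(\psi_{ik})_{k\ge0}$ be the orthonormal Legendre polynomials on the $i$-th side of $\mathcal R$, and define
$$
K(b,v)=\prod_{i=0}^{p-1}\sum_{k=0}^T\psi_{ik}(b_i)\psi_{ik}(v_i).
$$
For every $v\in\mathbb R^p$ and every polynomial $f$ of total degree at most $T$,
$$
\int_{\mathcal R}f(b)K(b,v)\,db=f(v). \tag{11}
$$
The standard Legendre polynomials satisfy $|P_k(x)|\le(1+2|x|)^k$ for all real $x$. Hence $|K(b,v)|\le C_1^T$ for $b\in\mathcal R$ and $v\in\{0,e_0,\dots,e_{p-1}\}$.

Let $k$ be the analogous kernel on $\mathcal J$, with $T$ replaced by $2$, and let $\mathbf 1=(1,\dots,1)'$. Set $h_0=k(\cdot,0)$ and $h_1=k(\cdot,\mathbf 1)-k(\cdot,0)$. These functions are bounded and do not depend on $T$. For polynomials $f$ of degree at most 2,
$$
\int_{\mathcal J}fh_0\,ds=f(0),\qquad\int_{\mathcal J}fh_1\,ds=f(\mathbf 1)-f(0). \tag{12}
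$$

**Step 2: an orthogonality relation.** Fix $j\in\{1,\dots,p-1\}$ and define
$$
u_0(b)=K(b,e_j)-K(b,0),\qquad u_1(b)=K(b,0)-K(b,e_0),
$$
$$
u(b,s)=u_0(b)+s^{(j)}u_1(b),\qquad \Delta(b,s)=\ell(b,s)u(b,s)-s^{(j)}[u_0(b)+u_1(b)].
$$
By (11),
$$
\int u(b,s)\,db=0,\qquad\int b\,u(b,s)\,db=e_j-s^{(j)}e_0. \tag{13}
$$

Let $f$ be a polynomial of degree at most $T-1$. Since $\ell(0,s)=0$, $\ell(e_0,s)=1$ and $\ell(e_j,s)=s^{(j)}$, (11) gives
$$
\int f(b)\ell(b,s)u(b,s)\,db=s^{(j)}[f(e_j)-f(e_0)]=s^{(j)}\int f(b)[u_0(b)+u_1(b)]\,db .
$$
Thus, for every $s$, $\Delta(\cdot,s)$ is orthogonal to all polynomials of degree at most $T-1$.

**Step 3: the perturbation.** Choose $\phi\in\{h_0,h_1\}$. We define functions $H_t$ of $(s_1,\dots,s_t)$ and $z_t$ of $(b,s_1,\dots,s_t)$ as follows. Let $H_1=\phi(s_1)$, $z_1=0$ and, for $t=1,\dots,T$,
$$
\begin{aligned}
H_{t+1}&=H_t\,\big[h_0(s_{t+1})+s_t^{(j)}h_1(s_{t+1})\big],\\
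z_{t+1}&=h_0(s_{t+1})\,z_t+h_1(s_{t+1})\big[\ell(b,s_t)\,z_t+H_t\,\Delta(b,s_t)\big].
\end{aligned}
$$
Set $\nu_t=H_t\,u(b,s_t)+z_t$.

By (12), the function $h_0+s_t^{(j)}h_1$ integrates to one. Its integrals against $s^{(j)}$, $s^{(1)}$ and $s^{(1)}s^{(j)}$ all equal $s_t^{(j)}$, including when $j=1$. Therefore
$$
\int\nu_{t+1}\,ds_{t+1}=\nu_t \tag{14}
$$
and
$$
\int s_{t+1}^{(1)}\,\nu_{t+1}\,ds_{t+1}=H_ts_t^{(j)}(u_0+u_1)+\ell(b,s_t)z_t+H_t\Delta(b,s_t)=\ell(b,s_t)\,\nu_t. \tag{15}
$$

Next, we claim that $z_t$, as a function of $b$, is orthogonal to all polynomials of degree at most $T+1-t$. This is trivial for $t=1$. It passes from $t$ to $t+1$ by Step 2 and the linearity of $\ell(\cdot,s_t)$. Taking $t=T+1$ and using (13), we get
$$
\int\nu_{T+1}\,db=0\quad\text{for all }(s_1,\dots,s_{T+1}). \tag{16}
$$

Finally, $|H_t|\le C_2^t$, and both $|u|$ and $|\Delta|$ are at most $C_3^T$. The recursion then gives $\sup|z_{t+1}|\le C_4\sup|z_t|+C_5^T$ for $t\le T$. Hence $|\nu_{T+1}|\le C_6^T$, for all choices of $j$ and $\phi$.

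**Step 4: conclusion.** Let $P$ be the distribution of $(B,S_1,\dots,S_{T+1})$. Let $\nu$ be the signed measure with density $\nu_{T+1}$ on $\mathcal R\times\mathcal J^{T+1}$, and let $\tau=c_0^{T+2}C_6^{-T}$.

By Assumption 4(ii), $0\le P\pm\tau\nu\le2P$. In particular, $B$ remains integrable and bounded by $M$ under $P\pm\tau\nu$. By (16), these are probability measures that induce the same distribution of the data as $P$.

By (14) and (15), for all $t\le T$ and all bounded $f$,
$$
\int f(b,s_1,\dots,s_t)\big[s_{t+1}^{(1)}-\ell(b,s_t)\big]\,d\nu=0 .
$$
The same identity holds for $P$ by (1). Hence $P\pm\tau\nu$ are admissible structures.

By (13) and (14),
$$
\int b\,d\nu=\int\phi(s)\,[e_j-s^{(j)}e_0]\,ds .
$$
By (12), this equals $e_j$ if $\phi=h_0$ and $-e_0$ if $\phi=h_1$. Thus $\mu_0\pm\tau e_i\in\mathcal M_T$ for $i=0,\dots,p-1$. By convexity, $\mathcal M_T$ contains the ball with center $\mu_0$ and radius $\tau/\sqrt p$. For $a$ small enough, this radius is at least $a^T$ for all $T\ge1$. ∎

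### A.7 Theorem 5

**Point 1.** Let $\zeta_T$ be the output $b_{i1}$ of (7) for a generic unit. Unrolling the recursion gives
$$
\zeta_T=\sum_{t=1}^T(I_p-\Pi_1)\cdots(I_p-\Pi_{t-1})\frac{X_tY_t}{\|X_t\|^2}.
$$
With the weights (5), this implies
$$
q'\zeta_T=\sum_{t=1}^Tw_tY_t=q'B-r_T'B+\sum_{t=1}^Tw_tU_t. \tag{17}
$$
Since $E[w_tU_t]=0$, Lemma 2 bounds the absolute bias by $M(1-\lambda)^{T/2}$.

The same lemma gives $(E[w_t^2U_t^2])^{1/2}\le\bar\sigma(1-\lambda)^{(t-1)/2}$. These terms sum to at most $2\bar\sigma/\lambda$. Hence $(E[(q'\zeta_T)^2])^{1/2}\le2M+2\bar\sigma/\lambda$, and the claim follows from independence across units.

**Point 2.** By (17) and the bounds above, $\zeta_T$ converges in $L^2$ to a random vector $\zeta_\infty$ with mean $\mu_0$. Let $\Omega=V(\zeta_\infty)$. Then
$$
E\Big\|n^{-1/2}\sum_i(\zeta_{iT}-\zeta_{i\infty})\Big\|^2\le E\|\zeta_T-\zeta_\infty\|^2+nM^2(1-\lambda)^T\to0 .
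$$
The central limit theorem applied to the $\zeta_{i\infty}$ gives the limiting distribution. Also, $n^{-1}\sum_i\|\zeta_{iT}-\zeta_{i\infty}\|^2\to0$ in $L^1$. The sample variance of the $\zeta_{iT}$ therefore has the same probability limit as that of the $\zeta_{i\infty}$, namely $\Omega$.

**Point 3.** By Theorem 2 or Theorem 4, there is $a\in(0,1)$ such that $\omega_T(q)>2a^T$ for all $T\ge1$. Choose two admissible structures whose average coefficients satisfy $q'(\mu_+-\mu_-)\ge2a^T$.

The estimator $\check\mu$ has the same distribution under both. The two events $\{|q'\check\mu-q'\mu_\pm|<a^T\}$ are disjoint, so one of them has probability at most $1/2$. With $c_1=1/[4\log(1/a)]$, the condition $T\le c_1\log n$ implies $a^T\ge n^{-1/4}$. ∎
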